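\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Nn}{\mathsf N}
\newcommand{\Tt}{\mathsf T}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\title{A Sharp Continuity Criterion for Flows of Mixed Regimes\\ in Heterogeneous Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pre-Darcy, Darcy and post-Darcy flows can be described together by a drag law $|\nabla p|=G(x,|v|)$, with $G$ strictly increasing in the speed. The resulting parabolic equation for the pressure may be degenerate, and also singular, on dense sets of speeds. We allow the law to vary in a H\"older way from point to point, and denote by $\omega$ its modulus of continuity in the speed. We prove that bounded pressure gradients are continuous, in every dimension, if $\int_0\omega(r)\,dr/(r\log(1/r))<\infty$. No differentiability, growth condition or bound on the ellipticity ratio is assumed. The criterion is sharp: for every concave $\omega$ violating it, there is a steady planar flow whose velocity is bounded and discontinuous. The proof rests on a Liouville theorem for ancient flows.
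\end{abstract}

\section{Introduction and the models}\label{intro}

Water in an aquifer or oil in a reservoir seldom obeys one filtration law everywhere. Slow flow is pre-Darcy, moderate flow is Darcy, fast flow is post-Darcy, and the three can occur side by side. Celik, Hoang, Ibragimov and Kieu \cite{CHIK} described them by a single equation of motion, whose drag is a continuous, strictly increasing function of the speed. For four particular laws they estimated integral norms of the pressure and its gradient. However, the regime at a point is decided by the speed at that point. Whether the regimes occupy separate zones is thus a question about continuity of the velocity. We study it here for general laws and heterogeneous media.

The classical theory of gradient continuity requires a bounded ellipticity ratio. See \cite{DF} for power laws and \cite{OSS,An} for Orlicz growth. Without such a bound, even the steady case is a form of Hilbert's nineteenth problem. De Silva and Savin \cite{DS} obtained $C^1$ regularity of Lipschitz minimizers in the plane under restrictions on the degeneracy set, and Lacombe and Lamy \cite{LL} extended their results. The closest work known to us is that of Lamy and Tione \cite{LT}, which covers a wide class of radial fields, for steady flows in the plane. In higher dimensions, Colombo and Figalli \cite{CF} proved continuity of those functions of the gradient that vanish on a convex degeneracy set. Mooney \cite{Mo} showed that, without isotropy, strict convexity does not give $C^1$ regularity in $\R^4$.

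We now describe the model. Let $U\subset\R^n$ be open, $n\ge2$. The velocity $v$ and pressure $p$ satisfy
\[
G(x,|v|)\,\frac{v}{|v|}=-\nabla p .
\]
We assume that there are $\alpha\in(0,1]$, a nondecreasing function $\omega$ with $\omega(0+)=0$, and for each $S>0$ a constant $L$, such that for all $x,y\in U$ and $s,s'\in[0,S]$:
\begin{enumerate}
\item[(G1)] $G(x,\cdot)$ is an increasing homeomorphism of $[0,\infty)$;
\item[(G2)] $|G(x,s)-G(x,s')|\le L\,\omega(|s-s'|)$;
\item[(G3)] the point $(s,G(x,s))$ lies within $L|x-y|^\alpha$ of the graph of $G(y,\cdot)$.
\end{enumerate}
Let $\Phi(x,\cdot)$ be the inverse of $G(x,\cdot)$. Both functions are jointly continuous. Put $A(x,X)=\Phi(x,|X|)X/|X|$ and $A(x,0)=0$. Then $v=-A(x,\nabla p)$, and conservation of mass for a slightly compressible fluid gives, after scaling,
\begin{equation}\label{pde}
p_t=\nabla\cdot A(x,\nabla p)+f .
\end{equation}
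We consider distributional solutions with $\nabla p$ and $f$ bounded. The function $f$ may contain sources, as well as the quadratic gradient term that is dropped in \cite{CHIK}.

Our result is that $\nabla p$ and $v$ are continuous whenever
\begin{equation}\label{crit}
\int_0^{1/2}\frac{\omega(r)}{r\log(1/r)}\,dr<\infty ,
\end{equation}
and that this fails for every concave $\omega$ violating \eqref{crit}. The condition holds for $\omega(r)=(\log\log(1/r))^{-q}$ exactly when $q>1$. It is met by the four models of \cite{CHIK}. It is also met by $a(x)G_0(b(x)s)$, where $a,b$ are H\"older continuous and lie between positive constants, and $G_0$ is any locally H\"older homeomorphism, even a purely singular one.

As in \cite{DS,CF,Mo}, the gradient bound is a hypothesis. In homogeneous media without sources it is available, for instance, under the bounded slope condition \cite{BDMS}. Our modulus of continuity comes from compactness and is not explicit. Necessity of \eqref{crit} is claimed only within the heterogeneous class (G1)--(G3).

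The sections are arranged as follows. Section \ref{basic} collects the monotonicity and energy inequalities. Section \ref{grad} uses \eqref{crit} to bound derivatives by difference quotients (Theorem \ref{dq}). Section \ref{contact} studies how steady flows touch planes and barriers. Section \ref{flat} treats steady flows with a flat level set. Section \ref{liou} proves that ancient flows with bounded gradient are affine (Theorem \ref{ancient}). Continuity is established in section \ref{cont} (Theorem \ref{main}), and sharpness in section \ref{sharp} (Theorem \ref{counter}).

Several tools are borrowed. These are De Giorgi's level sets, the doubling of variables of Ishii and Lions \cite{IL}, and the comparison along lines of maximal slope from \cite{CEG}. Lemma \ref{minimal} and its use are modeled on White's maximum principle for area blow-up sets \cite{W}.

\section{Basic properties and inequalities}\label{basic}

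Conditions (G1)--(G3) and \eqref{crit} are in force until section \ref{sharp}. We write $x=(x_1,x')$, $d=n-1$, $\Pi=\{x_1=0\}$, $\R^n_+=\{x_1>0\}$ and $Q_r=B_r\times(-r^2,0)$. Discs in $\R^d$ are denoted by $B'_r$. Constants may depend on $n$, on the data in (G2)--(G3), on a bound $M$ for $|\nabla p|$ and $|f|$, and on a bound for $|v|$.

Fix $x$ and omit it from the notation. If $\vartheta$ is the angle between $X$ and $Y$, then
\begin{equation}\label{Did}
\begin{split}
\D(X,Y)&:=(A(X)-A(Y))\cdot(X-Y)\\
&=\big(\Phi(|X|)-\Phi(|Y|)\big)(|X|-|Y|)+\big(\Phi(|X|)|Y|+\Phi(|Y|)|X|\big)(1-\cos\vartheta).
\end{split}
\end{equation}
In particular, steady solutions in a homogeneous medium obey the comparison principle on bounded open sets.

\begin{lemma}[Monotonicity]\label{mono}
Let $X,Y$ range over a bounded set.
\begin{enumerate}
\item[\rm(i)] $|X-Y|\le\omega_*(\D(X,Y))$, where $\omega_*(r)=C(\omega(\sqrt r)+r^{1/4})$ also satisfies \eqref{crit}.
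\item[\rm(ii)] If $Y$ is parallel to $e_1$ and $|Y|\ge c>0$, then $|X'|^2+|A(X)'|^2\le C_c\,\D(X,Y)$.
\item[\rm(iii)] Let $|x-y|\le H$ with $H$ small. For a suitable $C_1$, the quantity
\[
D=(A(y,Y)-A(x,X))\cdot(Y-X)+C_1H^\alpha
\]
is nonnegative, and $|X-Y|\le\omega_*(\theta)+CD/\theta$ for all $\theta\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $|X|\ge|Y|$. One of the two factors in the first term of \eqref{Did} is at most $\sqrt\D$. Hence $|X|-|Y|\le L\omega(\sqrt\D)+\sqrt\D$. If $\Phi(|X|)\ge\sqrt\D$, the second term gives $|X||Y|(1-\cos\vartheta)\le C\sqrt\D$. Otherwise $|X-Y|\le2|X|\le2L\omega(\sqrt\D)$.

(ii) Use $1-\cos\vartheta\ge\frac12\sin^2\vartheta$ in \eqref{Did}.

(iii) By (G3) there is $\tilde Y$ with $|\tilde Y-Y|+|A(x,\tilde Y)-A(y,Y)|\le CH^\alpha$. For large $C_1$ we have $D\ge\D(X,\tilde Y)+H^\alpha$, with $\D$ taken at $x$. Apply (i) if $\D(X,\tilde Y)\le\theta$, and the boundedness of $X,Y$ otherwise.
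\end{proof}

Mollifying \eqref{pde} in $x$ at scale $|t-s|^{1/2}$ shows that, in the interior,
\begin{equation}\label{lip}
|p(x,t)-p(y,s)|\le C\big(|x-y|+|t-s|^{1/2}\big).
\end{equation}
Next, suppose that $w_t=\nabla\cdot J+g$ with $\nabla w$, $J$ and $g$ bounded. Let $\zeta\ge0$ be Lipschitz and vanish near the parabolic boundary. Testing with $(w-k)_+\zeta$ gives
\begin{equation}\label{energy}
\iint_{\{w>k\}}J\cdot\nabla w\,\zeta\le\iint\Big(\tfrac12(w-k)_+^2|\zeta_t|+C(w-k)_+(|\nabla\zeta|+\zeta)\Big).
\end{equation}

\begin{lemma}[Compactness]\label{compact}
Let $p_j$ solve \eqref{pde} with data $A_j,f_j$, and let $|\nabla p_j|\le M$ and $p_j(0,0)=0$. Suppose that $f_j\to0$ and $A_j(x,X)\to A(X)$ locally uniformly. Then a subsequence converges locally uniformly, with gradients converging locally in measure, to a solution of $u_t=\nabla\cdot A(\nabla u)$.
\end{lemma}

\begin{proof}
Uniform convergence follows from \eqref{lip}. Inequality \eqref{energy} for $\pm(p_i-p_j)$ and $k=0$ gives $\D(\nabla p_i,\nabla p_j)\to0$ in $L^1_{\rm loc}$. Now use Lemma \ref{mono}(i).
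\end{proof}

\section{Gradient estimates}\label{grad}

For a unit vector $e$, put $k(H,r)=\sup_{Q_r}\big(p(x+He,t)-p(x,t)\big)/H$.

\begin{theorem}\label{dq}
For each $\delta>0$ there is $H_0>0$ such that every solution of \eqref{pde} in $Q_1$ with the above bounds satisfies
\[
\esssup_{Q_{1/2}}\partial_ep\le k(H,3/4)+\delta\qquad\text{for all }0<H\le H_0,\ |e|=1.
\]
\end{theorem}

\begin{proof}
Let $H$ be small and $1/2\le r\le3/4$. Put
\[
\theta=H^{\alpha/6},\qquad m=\lceil1/\theta\rceil,\qquad h=H/m,\qquad \gamma=\omega_*(\theta)+\theta,
\]
and $w_i=p(x+ihe,t)-p(x,t)$. For $l\ge k(H,r)$ define
\[
E_l=\{w_1>lh\},\qquad g=\max_{0\le i<m}(w_i-ilh)\ge0 .
\]
Since $w_m\le mlh$ in $Q_r$, we have there $g(x+he,t)\le g(x,t)-(w_1(x,t)-lh)$. Hence, for almost every point of $E_{l+\gamma}\cap Q_r$,
\[
\gamma\le\frac1h\int_0^h|\nabla g|(x+se,t)\,ds .
\]
Let $D_i$ be the quantity in Lemma \ref{mono}(iii) for the gradients at $x$ and $x+ihe$. Almost everywhere, either $\nabla g=0$, or $\nabla g=\nabla w_i$ for an index with $w_i>ilh$. Therefore
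\[
|\nabla g|\le\omega_*(\theta)+\frac C\theta\sum_{i=1}^{m-1}D_i\,\mathbf 1_{\{w_i>ilh\}} .
\]
Apply \eqref{energy} to each $w_i$, with a cutoff of width $\theta$. Note that $(w_i-ilh)_+\le2MH$, and that $\{w_i>ilh\}$ is covered by $i$ translates of $E_l$. For $1/4\le\rho\le r$ we obtain
\[
\theta^2|E_{l+\gamma}\cap Q_\rho|\le C\sum_i\iint_{Q_{\rho+\theta}\cap\{w_i>ilh\}}D_i\le Cm^2\Big(\frac H\theta+H^\alpha\Big)|E_l\cap Q_{\rho+3\theta}| .
\]
Since $H\le H^\alpha=\theta^6$, this gives $|E_{l+\gamma}\cap Q_\rho|\le C\theta|E_l\cap Q_{\rho+3\theta}|$.

Fix an integer $N>12(n+2)/\alpha$ and write $k=k(H,r)$. After $N$ iterations,
\[
|E_{k+N\gamma}\cap Q_{r-3N\theta}|\le(C\theta)^N .
\]
Suppose that $w_1>(k+(N+1)\gamma)h$ at some point of $Q_{r-(3N+1)\theta}$. By \eqref{lip}, the set on the left then contains a cylinder of radius $c\theta h\ge cH^2/2$. Its measure is at least $c'H^{2(n+2)}$, which is impossible for small $H$. Thus
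\[
k\big(h,\,r-(3N+1)\theta\big)\le k(H,r)+(N+1)\gamma,\qquad h\le H^{1+\alpha/6}.
\]
Repeat this step, starting from $r=3/4$. The successive values of $\theta$ satisfy $\theta_j\le\theta_0^{(1+\alpha/6)^j}$. By \eqref{crit}, the sum $\sum_j(\omega_*(\theta_j)+\theta_j)$ tends to zero with $\theta_0$. The theorem follows.
\end{proof}

The next two consequences are immediate. They apply at every scale $r\le1$, because the rescaled laws $G(x_0+rx,s)$ satisfy the same bounds.

\begin{corollary}\label{flatcor}
{\rm(i)} If solutions $p_j$ with common bounds converge uniformly to $u$ in $Q_1$, and $e_j\to e$, then
\[
\limsup_j\,\esssup_{Q_{1/2}}\partial_{e_j}p_j\le\esssup_{Q_1}\partial_eu .
\]
{\rm(ii)} For each $\delta>0$ there is $\ep_0>0$ with the following property. If $|p-\ell|\le\ep_0$ in $Q_1$ for an affine function $\ell(x)$, then $|\nabla p-\nabla\ell|\le\delta$ almost everywhere in $Q_{1/2}$.
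\end{corollary}

\section{Contact properties of steady flows}\label{contact}

In sections \ref{contact}--\ref{liou} the law does not depend on $x$, and $M>0$ is fixed. An \emph{entire flow} is a solution of $\nabla\cdot A(\nabla u)=0$ in $\R^n$ with $|\nabla u|\le M$. The class is invariant under rigid motions, under $u\mapsto-u$ and under $u\mapsto u(rx)/r$. By Lemma \ref{compact} it is compact modulo constants. Define
\[
\ZZ(u)=\Big\{(z,e):\ |e|=1,\ \esssup_{B_r(z)}\partial_eu=M\text{ for all }r>0\Big\},
\]
and let $Z(u)$ be its projection to the first factor. These sets are closed. By Corollary \ref{flatcor}(i), limits of points of $\ZZ(u_j)$ belong to $\ZZ(\lim u_j)$.

Call $z$ \emph{regular} if $\nabla u$ has an essential limit at $z$. By Corollary \ref{flatcor}(ii), this happens as soon as one blow-up limit at $z$ is affine in $B_1$.

For a $C^2$ function $\varphi$ with $\nabla\varphi\ne0$, put $\nu=\nabla\varphi/|\nabla\varphi|$ and
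\[
\Nn\varphi=D^2\varphi(\nu,\nu),\qquad\Tt\varphi=\Delta\varphi-\Nn\varphi .
\]
We write $\hat X=X/|X|$, and $D^2\Psi[V]$ for the second derivative in the direction $V$. The following lemma expresses isotropy in a form that does not involve $G$.

\begin{lemma}\label{test}
Let $u$ be an entire flow.
\begin{enumerate}
\item[\rm(i)] If $u-\varphi$ has a local maximum at a point where $\nabla\varphi\ne0$, then $\Nn\varphi\ge0$ or $\Tt\varphi\ge0$ there. The reverse inequalities apply at a local minimum.
\item[\rm(ii)] Let $\psi(u(x))-\psi(u(y))-\Psi(x,y)$ have a local maximum at $(x,y)$, where $\psi,\Psi$ are $C^2$ nearby and $\psi'>0$. Suppose that $X=\nabla_x\Psi$ and $Y=-\nabla_y\Psi$ are nonzero, and that
\[
D^2\Psi[(\hat X,0)]<-\frac{|\psi''|}{(\psi')^2}(u(x))\,|X|^2,\qquad
D^2\Psi[(0,\hat Y)]<-\frac{|\psi''|}{(\psi')^2}(u(y))\,|Y|^2 .
\]
Then $\sum_{i=1}^dD^2\Psi[(\tau_i,\tau_i^*)]\ge0$ for all orthonormal bases $(\tau_i)$ of $X^\perp$ and $(\tau_i^*)$ of $Y^\perp$.
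\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth odd functions $\Phi_j$ with $0<c_j\le\Phi_j'\le C_j$ that converge uniformly to $\Phi$ on $[0,M+1]$. Let $u_j$ solve the corresponding equation in a large ball, with boundary values $u$. By the uniformly elliptic theory \cite{GT}, $u_j$ is smooth inside. Where $\nabla u_j\ne0$ it satisfies
\begin{equation}\label{NT}
a_j\,\Nn u_j+\Tt u_j=0\qquad\text{with }a_j(x)>0 .
\end{equation}

We check that $u_j\to u$ uniformly. Let $\gamma\in(0,1)$ and $w=u_j-u$. For large $j$, monotonicity along segments gives
\[
(A_j(\nabla u_j)-A_j(\nabla u))\cdot\nabla w\ge c_\gamma(|\nabla w|-\gamma).
\]
Testing with $(w-k)_+$, $k\ge0$, yields $\int_{\{w>k\}}|\nabla w|\le2\gamma|\{w>k\}|$ for large $j$. By Sobolev's inequality, $I(k)=\int(w-k)_+$ satisfies $I\le C\gamma(-I')^{1+1/n}$. Hence $w\le C\gamma$, and likewise $-w\le C\gamma$.

After making the extrema strict by quartic terms, we may replace $u$ by $u_j$ at nearby points. Then (i) follows from \eqref{NT}. In (ii), the two strict inequalities give $\Nn u_j(x)<0<\Nn u_j(y)$. So $\Tt u_j(x)>0>\Tt u_j(y)$ by \eqref{NT}. The second order condition in the directions $(\tau_i,\tau_i^*)$ now gives
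\[
0<\psi'(u_j(x))\Tt u_j(x)-\psi'(u_j(y))\Tt u_j(y)\le\sum_iD^2\Psi[(\tau_i,\tau_i^*)]+o(1).\qedhere
\]
\end{proof}

We will twice use an elementary fact.
\begin{enumerate}
\item[(F)] Let $F$ be bounded and upper semicontinuous on a ball. If every smooth function touching $F$ from above has zero gradient at the contact point, then $F$ is constant.
\end{enumerate}
Indeed, the maximum of $F(x)-\ep|x-x_0|/(R-|x-x_0|)$ over $B_R(x_0)$ can only occur at $x_0$. So $F\le F(x_0)$ in every such ball contained in the domain.

\begin{lemma}[Contact with a plane]\label{plane}
Let $u$ be an entire flow, and let $\Omega$ be $\R^n$ or $\R^n_+$. Suppose that $u\ge mx_1$ in $\Omega$.
\begin{enumerate}
\item[\rm(i)] If $m\ne0$, the function $b(x)=\inf\{t>x_1:u(t,x')=mt\}\in(x_1,\infty]$ is constant on each component of $\Omega\cap\{u>mx_1\}$.
\item[\rm(ii)] Let $\Omega=\R^n_+$, $u=0$ on $\Pi$ and $u(e_1)=m$. If $m\ne0$, then $u(te_1)=mt$ for $0\le t\le1$. If $m=0$, then $u\equiv0$ in $\R^n_+$.
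\end{enumerate}
\end{lemma}

\begin{proof}
(i) Locally $b$ depends only on $x'$, and it is lower semicontinuous. Suppose that $g$ touches $-b$ from above at $\bar x'$, with $b(\bar x')$ finite and $\nabla g(\bar x')\ne0$. On the contact set $\{u=mx_1\}$, the function
\[
\rho=-x_1-g(x')-|x'-\bar x'|^2
\]
has a strict local maximum $0$ at $\bar x=(b(\bar x'),\bar x')$. Put $\varphi=mx_1+\ep e^{N\rho}$. Then $u-\varphi$ has local minima that converge to $\bar x$ as $\ep\to0$. At these points
\[
\ep^{-1}\Nn\varphi\to N^2,\qquad\ep^{-1}\Tt\varphi\to N^2|\nabla g|^2-N(\Delta g+2d).
\]
For large $N$ this contradicts Lemma \ref{test}(i). Apply (F) to $\max\{-b,-T\}$ for every $T$.

(ii) Let $m\ne0$, and suppose that $u>mx_1$ somewhere on the segment. By (i), the corresponding component $\mathcal O$ lies in the slab $0<x_1<1$. Also $u=mx_1$ on $\partial\mathcal O$. The function
\[
V_R(x)=\int_R^{|x+R\,{\rm sgn}(m)e_1|}G\big(\Phi(|m|)(R/r)^{n-1}\big)\,dr
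\]
is a radial steady solution. As $R\to\infty$, it converges locally uniformly to $mx_1$. It increases with $|x'|$, so $V_R\ge mx_1-o(1)$ uniformly in the slab. For large $R$, it also exceeds $M\ge u$ in the part of the slab where $|x'|$ is large enough. Comparison gives $u\le mx_1$ in $\mathcal O$, a contradiction.

Let $m=0$. If $u(y)>0$ and $B_\rho(y)\Subset\R^n_+$, compare $u$ on an annulus with $\int_{|x-y|}^\rho G(cr^{1-n})\,dr$, where $c$ is small. This gives $u>0$ in $B_\rho(y)$. Hence $u$ is either positive or identically zero in $\R^n_+$.
\end{proof}

\begin{lemma}[Segments of maximal slope]\label{segment}
If an entire flow has slope $M$ on a segment $[a_0,b_0]\times\{x_0'\}$, then $\nabla u=Me_1$ in the slab $a_0<x_1<b_0$.
\end{lemma}

\begin{proof}
The function $w=Mx_1-u$ is nondecreasing in $x_1$. Fix $c_0\in(a_0,b_0)$. Let $I(x')$ be the maximal interval containing $c_0$ on which $w(\cdot,x')$ is constant. Denote its endpoints by $a(x')\le b(x')$. The functions $b$ and $-a$ are upper semicontinuous.

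\emph{Case 1: some $I(x')$ is unbounded and contains $[a_0,b_0]$.} By the symmetry $u\mapsto-u(-x)$, we may assume that it is unbounded above. We also normalize $w=0$ on it. Letting $t\to\infty$ in
\[
u(y)\ge Mt-M|y-(t,x')|
\]
gives $u\ge Mx_1$ everywhere. If $w$ vanishes on a whole vertical line, the same argument gives $u\le Mx_1$. Otherwise $\{w<0\}$ contains the lower end of every vertical line and is connected. By Lemma \ref{plane}(i) it is a half-space $\{x_1<\bar b\}$, and $\bar b\le a_0$. The lemma holds in both cases.

\emph{Case 2: no such interval exists.} We show that $a$ and $b$ are constant near every point where $-\infty<a<c_0<b<\infty$. The set where $I(x')=I(x_0')$ is then open and closed, which proves the lemma.

Let $F=\lambda b-a$, with $\lambda=1$ or $2$. Suppose that $g$ touches $F$ from above at a point $\bar x'$ as above, with $\nabla g(\bar x')\ne0$. Put $\bar x=(b(\bar x'),\bar x')$ and $\bar y=(a(\bar x'),\bar x')$. The Lipschitz bound gives
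\[
w(x)-w(y)\ge-\frac{M|x'-y'|^2}{2(x_1-y_1)}\qquad\text{for }x_1>y_1 .
\]
So, for large $\Lambda$ and near $(\bar x,\bar y)$,
\[
W:=w(x)-w(y)+\Lambda|x'-y'|^2\ge|x'-y'|^2 .
\]
On $\{W=0\}$, the function $\rho=\lambda x_1-y_1-g(x')-|x'-\bar x'|^2$ has a strict local maximum $0$ at $(\bar x,\bar y)$. Hence $\ep e^{N\rho}-W$ has local maxima converging to $(\bar x,\bar y)$ as $\ep\to0$. At these points $W\le\ep(e^{N\rho}-1)=o(\ep)$.

Apply Lemma \ref{test}(ii) with $\psi(s)=s$ and
\[
\Psi=M(x_1-y_1)+\Lambda|x'-y'|^2-\ep e^{N\rho}.
\]
We have $\hat X=e_1+o(\sqrt\ep)$ and $\hat X-\hat Y=O(\ep)$. The two normal derivatives are $-\ep N^2\lambda^2+o(\ep)$ and $-\ep N^2+o(\ep)$, which are negative. Choose bases with $\tau_i-\tau_i^*=O(\ep)$. Then
\[
\sum_iD^2\Psi[(\tau_i,\tau_i^*)]=-\ep\big(N^2|\nabla g|^2-N(\Delta g+2d)\big)+o(\ep).
\]
This is negative for large $N$, a contradiction.

Finally, fix a point $x_*'$ with $-\infty<a<c_0<b<\infty$, and a small $\delta>0$. Near $x_*'$, semicontinuity shows that $F>F(x_*')-\delta$ forces $a<c_0<b$. Thus (F) applies to $\max\{F,F(x_*')-\delta\}$. So both $b-a$ and $2b-a$ are constant near $x_*'$.
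\end{proof}

\begin{lemma}[Boundary barriers]\label{hopf}
Let $u$ be an entire flow.
\begin{enumerate}
\item[\rm(i)] Let $\Omega\subset\R^n_+$ be open, with $u=0$ on $\partial\Omega$ and $u<Mx_1$ in $\Omega$. The set $D$ of points $z\in\Pi\cap\partial\Omega$ with $\limsup_{\Omega\ni x\to z}u(x)/x_1=M$ is either empty or all of $\Pi$.
\item[\rm(ii)] Let $u$ vanish on a smooth minimal hypersurface through $z$, with signed distance $s$. Suppose that $u<Ms$ for $s>0$ near $z$, and that $u$ is differentiable at $z$ with $\nabla u=M\nabla s$. Then the second fundamental form $II$ vanishes at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the signed distance to a smooth hypersurface, and let $\beta$ be smooth and constant along its normals. Put $V=Ms-\ep s(\beta+s)$. The direction of $\nabla V$ is $\nabla s+O(\ep s)$. Using $D^2s\,\nabla s=0$ and $\nabla\beta\cdot\nabla s=0$, we find for $s>0$ that
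\begin{equation}\label{bar}
\Nn V=-2\ep+O(\ep^2s),\qquad\Tt V=(M+O(\ep))\Delta s-\ep s\Delta\beta+O(\ep^2s).
\end{equation}

(i) Extend $u|_\Omega$ by zero to a function $\tilde u$ on $\R^n_+$. Let $(0,y')\notin D$. There are $c,\rho,s_0>0$ such that $\tilde u\le(M-c)x_1$ for $|x'-y'|\le\rho$ and $x_1\le s_0$. For any $R>\rho$ take $s=x_1$ and
\begin{equation}\label{beta}
\beta=|x'-y'|^{-d}-R^{-d},\qquad\text{so that }\Delta\beta>0 .
\end{equation}
Decrease $s_0$ so that $\beta+s_0\le0$ for $|x'-y'|=2R$. For small $\ep$ we have $\tilde u\le V$ on the boundary of
\[
\{0<x_1<s_0,\ \rho<|x'-y'|<2R\}.
\]
Inside this region $V>0$, and $\Nn V,\Tt V<0$ by \eqref{bar}. Lemma \ref{test}(i) gives $\tilde u\le V$. Hence $D$ has no point with $|x'-y'|<R$, and $R$ is arbitrary.

(ii) By minimality, $\Delta s=-s|II|^2+O(s^2)$. If $II(z)\ne0$, then $\Delta s\le-cs$ for $s>0$ near $z$. Let $\pi$ be the projection onto the hypersurface, and take $\beta=\rho^2-|\pi(x)-z|^2$. Work in the region $0<s<\rho^2$, $|\pi(x)-z|<2\rho$, with $\rho$ small. For small $\ep$ we have $u\le V$ on its boundary and $\Nn V,\Tt V<0$ inside. So $u\le V$, which contradicts $\nabla u(z)=M\nabla s$.
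\end{proof}

\section{Steady flows with a flat level set}\label{flat}

\begin{proposition}\label{wall}
If an entire flow vanishes on $\Pi$ and $\Pi\subset Z(u)$, then $u=\pm Mx_1$.
\end{proposition}

\begin{proof}
By adding dummy variables we may assume $d\ge3$.

\emph{Step 1: almost every point of $\Pi$ is regular.} Put $q=u/x_1$ and $F(q)=\int_0^{|q|}\Phi$. Off $\Pi$ we have $\nabla q=(\nabla u-qe_1)/x_1$, and therefore
\[
\nabla\cdot\big(qA(\nabla u)-F(q)e_1\big)=\frac{\D(\nabla u,qe_1)}{x_1}.
\]
The vector field is bounded, and its divergence has a fixed sign on each side of $\Pi$. Hence $\D/|x_1|$ is locally integrable in $\R^n$. By Fubini's theorem, for almost every $z\in\Pi$,
\[
\int_0^1\Big(r^{-n}\int_{B_r(z)}\D\Big)\frac{dr}r<\infty .
\]
Since $|\nabla'u|\le\omega_*(\D)$, some blow-up limit at $z$ depends only on $x_1$ in $B_1$. By the equation it is affine there. So $z$ is regular. Its gradient is $\pm Me_1$, because $u=0$ on $\Pi$ and $z\in Z(u)$.

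The sign is the same at all regular points of $\Pi$. If $|u|<Mx_1$ in $\R^n_+$, this follows from Lemma \ref{hopf}(i). Otherwise Lemma \ref{segment} gives $u=\pm Mx_1$ in a slab adjacent to $\Pi$.

Let $\W$ be the class of entire flows with $u=0$ on $\Pi$ and $\Pi\times\{e_1\}\subset\ZZ(u)$. We have shown that the given flow or its negative belongs to $\W$. The class is compact. It is invariant under dilations, translations along $\Pi$, and $u\mapsto-u(-x)$. Put
\[
m=\min_{u\in\W}u(e_1).
\]
Then $mx_1\le u\le Mx_1$ in $\R^n_+$ for every $u\in\W$, so it suffices to prove $m=M$. Assume $m<M$, and set $\delta=(M-m)/2$.

\emph{Step 2: the non-flat points are few.} Take $\ep_0$ from Corollary \ref{flatcor}(ii). For $u\in\W$, let $\Sigma(u)$ be the closed set of points $z\in\Pi$ at which
\begin{equation}\label{good}
\max_{\bar B_r(z)}|u-Mx_1|<\ep_0r
\end{equation}
fails for every $r>0$. We claim that $\mathcal H^{d-1}(\Sigma(u))=0$. We first prove that
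\begin{equation}\label{lat}
\int_{\{|x_1|<r,\ |x'|<2\}}|\nabla'u|^2=o(r^2)\qquad\text{as }r\to0 .
\end{equation}

By symmetry, consider only $x_1>0$, where $w=Mx_1-u\ge0$. If $w$ has a zero in $\R^n_+$, then \eqref{lat} is trivial by Lemma \ref{segment}. So assume $w>0$. The field $J=A(Me_1)-A(\nabla u)$ is bounded and divergence free. By Step 1, it tends to zero at almost every point of $\Pi$. Hence we may test it with functions that do not vanish on $\Pi$.

Let $\zeta(x')$ be a cutoff equal to $1$ on $B_2'$. For small $\ep$, the function $(\ep-w)_+\zeta^2$ vanishes at $x_1=1$. Testing with it in $0<x_1<1$, and using Lemma \ref{mono}(ii), we get
\[
\int_{\{w<\ep\}}\D(\nabla u,Me_1)\,\zeta^2\le C\ep^2\big|\{w<\ep,\ 0<x_1<1,\ \zeta\ne0\}\big|=o(\ep^2).
\]
Since $w\le2Mx_1$, this proves \eqref{lat}.

On the other hand, $\int_{B_{2r}(z)}|\nabla'u|^2\ge cr^n$ for $z\in\Sigma(u)$ and all $r>0$. Otherwise, rescalings would converge to a member of $\W$ that depends only on $x_1$ in $B_2$. It equals $Mx_1$ there, contradicting the failure of \eqref{good}. So a $4r$-separated subset of $\Sigma(u)\cap\bar B_1$ has $o(r^{2-n})=o(r^{1-d})$ points. This proves the claim.

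\emph{Step 3: a uniform improvement.} Define
\[
E_t(u)=\Big\{x'\in\R^d:\ \esssup_{B_t(0,x')}|\nabla u-Me_1|>\delta\Big\}.
\]
There are $\kappa\in(1,2)$ and $C_0$ such that
\begin{equation}\label{mink}
|E_t(u)\cap B_R'|\le C_0t^\kappa R^{d-\kappa}\qquad\text{for all }u\in\W,\ t,R>0 .
\end{equation}
To see this, cover $\Sigma(u)\cap\bar B_1$ by finitely many open discs whose radii satisfy $\sum r_i^{d-1}\le1/4$. Cover the rest of $\bar B_1'$ by finitely many discs $B'_{r/4}(z)$ for which \eqref{good} holds. Condition \eqref{good} persists for flows near $u$. By Corollary \ref{flatcor}(ii), the same discs of radii $r_i$ cover $E_t\cap B_1'$ for all those flows and all small $t$.

Since $\W$ is compact, finitely many such families suffice. We obtain $t_0>0$, $\lambda<1$ and $\kappa\in(1,2)$ with the following property. For $u\in\W$ and $t\le t_0$, the set $E_t(u)\cap B_1'$ is covered by discs with $r_i\le\lambda$ and $\sum r_i^{d-\kappa}\le1$.

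With $C_0=|B_1'|t_0^{-\kappa}$, estimate \eqref{mink} holds for $R=1$ and $t\ge t_0$. Suppose that it holds for $R=1$ and $t\ge\tau$. Rescaling each disc gives, for $\lambda\tau\le t\le t_0$, the bound $\sum r_i^dC_0(t/r_i)^\kappa\le C_0t^\kappa$. Induction and scaling prove \eqref{mink}.

\emph{Step 4: the contradiction.} Choose $u\in\W$ with $u(e_1)=m$. By Lemma \ref{plane}(ii), $m\ne0$ and $u=mx_1$ on the segment $[0,e_1]$. For small $\ep$ put
\[
\eta=\frac{\kappa-1}4,\qquad T=\ep^{2\eta},\qquad t=\frac\ep\delta,\qquad
w=\big(mx_1+\ep(1-x_1/T)-u\big)_+\quad\text{in }\R^n_+ .
\]
Then $0\le w\le\ep$, and $w=0$ for $x_1\ge T$. If $x'\notin E_{2x_1}$, then $u(x)\ge(m+\delta)x_1$. Therefore
\begin{equation}\label{supp}
w(x)>0\ \text{ and }\ x_1\ge t\quad\Longrightarrow\quad x'\in E_{2x_1}.
\end{equation}

Let $Y=(m-\ep/T)e_1$, $J=A(Y)-A(\nabla u)$ and $\mu=\Phi(|m|)/|m|$. On $\{w>0\}$ we have
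\[
J\cdot\nabla w=\D:=\D(Y,\nabla u),\qquad J'=\mu\nabla'w+\mathcal E,\qquad\mathcal E=\mu\nabla'u-A(\nabla u)'.
\]
For each $\lambda>0$ and all small $\ep$,
\begin{equation}\label{err}
|\mathcal E|\le\lambda\sqrt\D+C_\lambda\D .
\end{equation}
Where $\nabla u$ is close to $Y$, this follows from the continuity of $\Phi$ at $|m|$ and Lemma \ref{mono}(ii). Elsewhere $\D$ is bounded below and $\mathcal E$ is bounded.

For a large constant $R$ define
\[
\varrho=(R^2\ep^2+|x'|^2)^{1/2},\qquad s=d-2-\eta>0,\qquad\phi=\varrho^{-s}(1+|x'|^2)^{-d}.
\]
Since $-\Delta\varrho^{-s}\ge s\eta\varrho^{-s-2}$, we have for $R\ep\le1$
\[
|\nabla\phi|\le C\phi/\varrho,\qquad-\Delta\phi\ge s\eta\,\phi\varrho^{-2}-C\phi ,
\]
with $C$ independent of $R$ and $\ep$. Summing \eqref{mink} over dyadic annuli gives $\int_{E_\tau}\phi\,dx'\le C\tau^\kappa$ for every $\tau>0$.

Let $\chi(x_1)$ increase linearly from $0$ at $t$ to $1$ at $2t$, and be constant elsewhere. Test $\nabla\cdot J=0$ with $w\chi\phi$, and integrate the term $\mu w\nabla'w\cdot\nabla\phi$ by parts. This gives
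\[
\int_{\{w>0\}}\D\chi\phi+\frac\mu2\int w^2\chi(-\Delta\phi)\le C\int w\,|\partial_1\chi|\,\phi+\int w\chi|\mathcal E||\nabla\phi| .
\]
By \eqref{err} and $w/\varrho\le1/R$,
\[
w|\mathcal E||\nabla\phi|\le\Big(\frac12+\frac{CC_\lambda}R\Big)\D\phi+C\lambda^2w^2\phi\varrho^{-2}.
\]
Choose $\lambda$ small and then $R$ large, so that the last integral is absorbed on the left. Using \eqref{supp} for the remaining terms, we arrive at
\[
\int w^2\chi\phi\varrho^{-2}\le C\ep\int_{E_{4t}}\phi+C\ep^2T\int_{E_{2T}}\phi\le C\big(\ep^{1+\kappa}+\ep^2T^{1+\kappa}\big).
\]
But $w\ge\ep/4$ for $x_1\le T/2$ and $|x'|\le\ep/(4M)$. The left side is therefore at least $c\ep^2T\ep^{d-s-2}=c\ep^{2+3\eta}$. The right side is at most $C\ep^{2+4\eta}$. Letting $\ep\to0$ gives a contradiction.
\end{proof}

\section{Liouville theorems}\label{liou}

We first show that the points of maximal slope on a level set behave like a minimal hypersurface. Put $Z_0=Z(u)\cap\{u=0\}$.

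\begin{lemma}\label{minimal}
Let $u$ be an entire flow such that
\begin{equation}\label{strict}
|u(x)-u(y)|<M|x-y|\qquad\text{for all }x\ne y .
\end{equation}
Let $\rho$ be smooth, and suppose that $\rho|_{Z_0}$ has a local maximum at $z$ with $\nabla\rho(z)\ne0$. Then $\Tt\rho(z)\le0$, and $(z,e)\in\ZZ(u)$ for some $e$ parallel to $\nabla\rho(z)$.
\end{lemma}

\begin{proof}
It is enough to find, for every such $\rho$, a vector $e$ with
\begin{equation}\label{weak}
(z,e)\in\ZZ(u),\qquad\tr_{e^\perp}D^2\rho(z)\le0 .
\end{equation}
Indeed, apply this to $\exp(N\rho)$ and let $N\to\infty$.

Subtracting $|x-z|^4$ and adding a constant, we may assume that the maximum is strict on a closed ball $\bar B$ centered at $z$, and that $\rho(z)>0$ is as small as we wish. For large $K$, the set
\[
F=\{x\in Z(u)\cap\bar B:\ \rho(x)\ge3KMu(x)^2\}
\]
then lies in an arbitrarily small neighborhood of $z$. Since $\ZZ(u)$ is closed, it suffices to prove \eqref{weak} at some point of $F$.

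Write $r=|x-y|$, $e=(x-y)/r$ and $c=(x+y)/2$. For $\Lambda$ large and $\ep$ small, put
\[
\psi(s)=s-\ep Ks^3,\qquad\Psi(x,y)=r\big(M-\ep\rho(c)-\ep\Lambda r\big).
\]
Maximize $\psi(u(x))-\psi(u(y))-\Psi(x,y)$ over $\bar B\times\bar B$. There are pairs tending to $z$ whose slopes tend to $M$. As $u(z)=0$ and $\rho(z)>0$, the maximum is positive. At a maximizer we thus have $r>0$ and
\[
(1-3\ep K\sigma^2)\,\frac{u(x)-u(y)}r>M-\ep\rho(c)-\ep\Lambda r
\]
for some $\sigma$ between $u(y)$ and $u(x)$. So the slope tends to $M$ as $\ep\to0$, and $r\to0$ by \eqref{strict}. Also $\rho(c)+\Lambda r>3KM\sigma^2$. Along a subsequence, $(c,e)$ converges to a point of $\ZZ(u)$ lying over $F$. In particular the maximizers are interior.

For a direction $(V,V^*)$, put $\zeta=V-V^*$ and $\eta=(V+V^*)/2$. Let $\zeta^\perp$ be the part of $\zeta$ orthogonal to $e$. Then
\[
D^2\Psi[(V,V^*)]=\frac{M+O(\ep)}r|\zeta^\perp|^2-2\ep\Lambda(\zeta\cdot e)^2-2\ep(\zeta\cdot e)\nabla\rho\cdot\eta-\ep rD^2\rho(\eta,\eta).
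\]
In the notation of Lemma \ref{test}(ii), both $\hat X$ and $\hat Y$ equal $e+O(\ep r)$. The two normal derivatives are therefore at most $-\ep(2\Lambda-\max_{\bar B}|\nabla\rho|)+o(\ep)$. Since $|\psi''|\le C\ep K$, the hypotheses of that lemma hold once $\Lambda$ is large in terms of $K$ and $\rho$. Choose both bases within $O(\ep r)$ of one orthonormal basis of $e^\perp$. We get
\[
0\le-\ep r\tr_{e^\perp}D^2\rho(c)+O(\ep^2r).
\]
Divide by $\ep r$ and let $\ep\to0$.
\end{proof}

\begin{theorem}\label{steady}
Every Lipschitz solution of $\nabla\cdot A(\nabla u)=0$ in $\R^n$ is affine.
\end{theorem}

\begin{proof}
Let $M>0$ be the Lipschitz constant. Consider a limit of $u(Rx)/R$ as $R\to\infty$. By Corollary \ref{flatcor}(i), the origin belongs to its set $Z$. If this limit is affine, so is $u$, by Corollary \ref{flatcor}(ii). We may thus assume that $0\in Z_0$.

If \eqref{strict} fails, then Lemma \ref{segment} gives a slab in which $u$ is affine with slope $M$, and Proposition \ref{wall} finishes the proof. So assume \eqref{strict}. Call $z\in Z_0$ a \emph{touching point} if it lies on the boundary of an open ball disjoint from $Z_0$.

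\emph{Step 1: touching points are regular.} Take $z=0$, with the ball in $\R^n_+$ and tangent to $\Pi$. Choose $r_j\to0$ such that $u(r_jx)/r_j\to u_\infty$, and such that the sets $Z_0/r_j$ converge locally in the Hausdorff sense to a set $Y$. Then
\[
0\in Y\subset\{x_1\le0\},\qquad Y\subset Z(u_\infty)\cap\{u_\infty=0\}.
\]
Suppose that $(0,y')\notin Y$. Take $\beta$ as in \eqref{beta} with $R>|y'|$, and put $\rho=x_1+\ep\beta$. Consider the region
\[
\{|x_1|\le1,\ a\le|x'-y'|\le2R\}.
\]
If $a$ and then $\ep$ are small, $\rho$ is negative at the points of $Y$ on its boundary, and $\rho(0)>0$. So for large $j$ the restriction of $\rho$ to $Z_0/r_j$ has an interior maximum. But $\Tt\rho=\ep\Delta\beta+O(\ep^3)>0$, contradicting Lemma \ref{minimal}.

Hence $\Pi\subset Y$, and $u_\infty=\pm Mx_1$ by Proposition \ref{wall}. Thus $z$ is regular, with gradient of length $M$ normal to the ball.

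\emph{Step 2: $Z_0$ is flat near a touching point.} Take $z=0$ and $\nabla u(0)=Me_1$. Near $0$ we have $|\nabla u-Me_1|\le M/10$. There $\{u=0\}$ is a Lipschitz graph $x_1=\gamma(x')$, and every direction $e$ occurring in $\ZZ(u)$ satisfies $e\cdot e_1\ge9/10$.

Suppose that a point $y'$ near $0$ is not in the projection of this part of $Z_0$. Then $-|x'-y'|^2$ has a local maximum on $Z_0$ with nonzero horizontal gradient. This contradicts Lemma \ref{minimal}. So $Z_0$ coincides with the graph near $0$.

By Lemma \ref{minimal}, $\gamma$ is a viscosity solution of the minimal surface equation. On a small disc let $\tilde\gamma$ be the classical solution with the same boundary values \cite[Chapter 16]{GT}. On any slightly smaller disc, the functions $\tilde\gamma\pm\ep e^{Nx_2}$ are strict sub- and supersolutions if $N$ is large and $\ep$ is small. It follows that $\gamma=\tilde\gamma$, so the graph is smooth.

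All its points are therefore touching points. By Step 1, \eqref{strict} and Lemma \ref{hopf}(ii), its second fundamental form vanishes. So $Z_0$ coincides near $z$ with a hyperplane.

\emph{Step 3: conclusion.} Since $u\not\equiv0$, the complement of $Z_0$ has a component $\Omega$. Let $\sigma={\rm dist}(\cdot,Z_0)$. A point of $Z_0$ nearest to $x\in\Omega$ is a touching point. By Step 2, some affine function touches $\sigma$ from above at $x$. So $\sigma$ is concave on every segment in $\Omega$. The set of pairs in $\Omega\times\Omega$ joined by a segment in $\Omega$ is then both open and closed. Hence $\Omega$ is convex.

Choose coordinates so that $0$ is the point of $Z_0$ nearest to some point of $\Omega$ on the positive $x_1$-axis. By Step 2 and convexity, $\Omega\subset\R^n_+$. Changing the sign of $u$ if necessary, we have $\nabla u(0)=Me_1$. Moreover $u=0$ on $\partial\Omega$, and $u<M\sigma\le Mx_1$ in $\Omega$. Lemma \ref{hopf}(i) gives $\Pi\subset\partial\Omega\subset Z_0$. By Proposition \ref{wall}, $u$ is affine.
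\end{proof}

\begin{theorem}\label{ancient}
Every solution of $u_t=\nabla\cdot A(\nabla u)$ in $\R^n\times(-\infty,0)$ with bounded gradient is an affine function of $x$ alone.
\end{theorem}

\begin{proof}
By Theorem \ref{steady}, it suffices to show that $u$ does not depend on $t$. Fix $\tau>0$ and let
\[
w=\pm\big(u(x,t)-u(x,t-\tau)\big),\qquad\D=\D\big(\nabla u(x,t),\nabla u(x,t-\tau)\big).
\]
Estimate \eqref{lip} holds globally, so $w$ is bounded. Let $k_0>0$ and $\gamma=k_0/(2n+6)$. We claim that there are $R_0,c>0$ such that, for $k\in[k_0/2,k_0]$,
\begin{equation}\label{poin}
w(z)\ge k+\gamma\quad\Longrightarrow\quad\iint_{(z+Q_{R_0})\cap\{w>k\}}\D\ge c .
\end{equation}

If not, Lemma \ref{compact} gives a limit of translates for which $w(0,0)\ge k+\gamma$ and $\D=0$ almost everywhere on $\{w>k\}$. On this set $\nabla w=0$, and then $w_t=0$ by the equation. By continuity and connectedness, $w$ is constant for $t\le0$. Hence $|u(0,0)-u(0,-N\tau)|\ge Nk_0/2$ for all $N$, contradicting \eqref{lip}.

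Integrate \eqref{poin} over $z\in Q_R$, with $R$ large, and apply \eqref{energy}. Since there is no source, the last term $\zeta$ in \eqref{energy} is absent, and we obtain
\[
|\{w>k+\gamma\}\cap Q_R|\le C\iint_{Q_{2R}\cap\{w>k\}}\D\le\frac CR\,|\{w>k\}\cap Q_{3R}| .
\]
After $n+3$ iterations, $|\{w>k_0\}\cap Q_R|\le C/R$. Let $R\to\infty$. Since $k_0$ and the sign are arbitrary, $w=0$.
\end{proof}

\section{Continuity of the pressure gradient and the velocity}\label{cont}

We return to heterogeneous media.

\begin{theorem}\label{main}
Assume {\rm(G1)--(G3)} and \eqref{crit}. Let $p$ solve \eqref{pde} in $U\times(0,T)$ with $|\nabla p|\le M$ and $|f|\le M$. Then $\nabla p$ and $v=-A(x,\nabla p)$ are continuous. On each compact subset of $U\times(0,T)$ they have a modulus of continuity that depends only on $n$, $G$, $M$, $T$ and that subset.
\end{theorem}

\begin{proof}
It suffices to show that the essential oscillation of $\nabla p$ on $z+Q_r$ tends to zero with $r$, uniformly over $z$ in a compact set and over all such solutions. Suppose not. Then there are solutions $p_j$, points $(x_j,t_j)\to(x_0,t_0)$ and radii $r_j\to0$ such that the gradient of
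\[
u_j(x,t)=\frac{p_j(x_j+r_jx,\,t_j+r_j^2t)-p_j(x_j,t_j)}{r_j}
\]
has essential oscillation at least some $\delta>0$ in $Q_{1/2}$.

The function $u_j$ solves \eqref{pde} with the field $A(x_j+r_jx,\cdot)$ and a source bounded by $r_jM$. By Lemma \ref{compact}, a subsequence converges locally uniformly to an ancient solution for the homogeneous law $G(x_0,\cdot)$. By Theorem \ref{ancient}, the limit is an affine function of $x$. Corollary \ref{flatcor}(ii) then shows that the oscillation of $\nabla u_j$ in $Q_{1/2}$ tends to zero, a contradiction. The assertion for $v$ follows from the joint continuity of $A$.
\end{proof}

Suppose that the flow is pre-Darcy for speeds below $s_1$ and post-Darcy for speeds above $s_2>s_1$. The theorem shows that these two regimes cannot touch.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the zones $\{|v|<s_1\}$, $\{s_1<|v|<s_2\}$ and $\{|v|>s_2\}$ are open. In each compact subset, the first and third are at distance at least $c>0$, where $c$ depends only on $s_2-s_1$ and the data listed in the theorem.
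\end{corollary}

\section{Sharpness of the criterion}\label{sharp}

We work in the plane. Call two functions $u,\psi$ \emph{conjugate} if $\nabla u\cdot\nabla\psi=0$ and $\det(\nabla u,\nabla\psi)>0$. Put $\xi=|\nabla u|$ and $\sigma=|\nabla\psi|$. Then
\begin{equation}\label{stream}
\sigma\,\frac{\nabla u}{|\nabla u|}=(\partial_2\psi,-\partial_1\psi)
\end{equation}
is divergence free. So $u$ is a steady pressure for any law satisfying $G(x,\sigma(x))=\xi(x)$.

The construction raises $\xi$ in a thin layer, then raises $\sigma$ in a thinner tube inside it, and repeats. Let $S_r=(-r,r)^2$.

\begin{lemma}\label{block}
Let $\xi_0,\sigma_0\in[1,3]$, $\delta\in(0,1]$, and let $r$ be small. There is a smooth conjugate pair in $S_r$ that equals $(\xi_0x_1,\sigma_0x_2)$ near $\partial S_r$ and $((\xi_0+\delta)x_1,\sigma_0x_2)$ in $S_{r^2}$, such that
\[
\xi_0-Cr\le\xi\le\xi_0+\delta+Cr,\qquad|\sigma-\sigma_0|\le Cr,\qquad|\nabla\xi|+|\nabla\sigma|\le Cr^{-2}.
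\]
The constant $C$ is absolute. The same holds with the roles of $(u,x_1,\xi)$ and $(\psi,x_2,\sigma)$ exchanged.
\end{lemma}

\begin{proof}
Let $\phi$ be smooth and odd, with $0\le\phi'\le1$, $\phi(t)=t$ on $[-1,1]$, and $\phi$ constant for $t\ge2$. Let $\chi$ be an even cutoff, nonincreasing in $|t|$, equal to $1$ for $|t|\le1/4$ and to $0$ for $|t|\ge1/2$. Put
\[
u=\xi_0x_1+\delta r^2\phi(x_1/r^2)\chi(x_1/r)\chi(x_2/r),\qquad q=\frac{\partial_2u}{\partial_1u}.
\]
Then $\xi_0-Cr\le\partial_1u\le\xi_0+\delta$ and $|D^2u|\le Cr^{-2}$. Also $|\partial_1q|\le C/r$, and $|\partial_2^iq|\le Cr^{1-i}$ for $i=0,1,2$.

Solve $\partial_1\psi+q\,\partial_2\psi=0$ with $\psi=\sigma_0x_2$ on $x_1=-r$. Since $q$ is odd in $x_1$, the characteristics are even in $x_1$. Moreover $q=0$ for $|x_1|\ge r/2$, for $|x_2|\ge r/2$ and for $|x_2|\le r/4$. Hence $\psi=\sigma_0x_2$ near $\partial S_r$ and in $S_{r^2}$.

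Differentiating the transport equation once and twice in $x_2$ gives $\partial_2\psi=\sigma_0+O(r)$ and $|\nabla\partial_2\psi|\le C$. The estimates now follow from $\xi=\partial_1u\sqrt{1+q^2}$ and $\sigma=\partial_2\psi\sqrt{1+q^2}$.
\end{proof}

\begin{theorem}\label{counter}
Let $n\ge2$, and let $\omega$ be a concave modulus of continuity for which \eqref{crit} fails. There are a law satisfying {\rm(G1)--(G3)} in $\R^n$, with this $\omega$ and $\alpha=1/3$, and a Lipschitz solution of $\nabla\cdot A(x,\nabla p)=0$, such that $\nabla p$ and $v$ are discontinuous at the origin. At the origin the law is Darcy's: $G(0,s)=s$.
\end{theorem}

\begin{proof}
It suffices to treat $n=2$. Put $r_j=2^{-4^j}$, $\ep_j=r_j^2$ and $\delta_j=\omega(\ep_j)$. Since \eqref{crit} fails, $\sum\delta_j=\infty$. Discard the indices with $\delta_j<r_j$; the remaining series still diverges. For each $k\ge1$ choose a finite set $I_k$ of large remaining indices such that
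\[
1\le\sum_{j\in I_k}\delta_j\le2,\qquad\delta_j\le2^{-k}\ \text{ and }\ r_j\le2^{-k}/16\quad\text{for }j\in I_k .
\]

\emph{Staircase laws.} Starting from $1$, lay out consecutive intervals $[t_j,t_j+\delta_j]$ for $j\in I_k$, in increasing order of $j$. Let $G_k(s)=s$ outside them. On each interval, let $G_k$ interpolate linearly through
\[
(t_j,t_j),\qquad(t_j+\ep_j,\ t_j+\delta_j-\ep_j),\qquad(t_j+\delta_j,\ t_j+\delta_j).
\]
Then $G_k$ is an increasing homeomorphism and $|G_k(s)-s|\le2^{-k}$.

An interval $[s,s']$ cuts at most two steps partially, and complete steps rise by their length. A steep piece has length $\ep_j$ and rises by less than $\omega(\ep_j)$, while all other slopes are at most $1$. By concavity,
\begin{equation}\label{modk}
|G_k(s)-G_k(s')|\le|s-s'|+2\omega(|s-s'|).
\end{equation}

\emph{The flow.} Start from the pair $(x_1,x_2)$, and modify it in nested squares centered at $z_k=(2^{-k},0)$. For each $j\in I_k$ in turn, apply Lemma \ref{block} twice. First use $r=r_j$ to raise $\xi$ from $t_j$ to $t_j+\delta_j$. Then use $r=r_j^2$ to raise $\sigma$ by the same amount. This leaves a linear pair in the square of half-side $r_j^4=r_{j+1}$, where the process continues.

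Doing this for all $k$ gives a Lipschitz conjugate pair $(p,\psi)$ that is smooth away from the origin. We have $\xi=\sigma\ge2$ near each $z_k$, and $\xi=\sigma=1$ outside the squares. So $\nabla p$ and the field \eqref{stream} have no continuous representative at the origin.

\emph{The medium.} In the squares around $z_k$, define $\lambda(x)>0$ as the unique solution of
\[
\xi(x)=\lambda\,G_k(\lambda\sigma(x)).
\]
Put $\lambda=1$ elsewhere. By monotonicity, $\log\lambda$ changes by at most $\eta$ when $\log\xi$ and $\log\sigma$ each change by at most $\eta$. It vanishes when $(\sigma,\xi)$ is on the graph of $G_k$.

In the ring $z_k+(S_r\setminus S_{r^2})$ created by one use of Lemma \ref{block}, the point $(\sigma,\xi)$ is within $Cr$ of that graph. Hence $|\log\lambda|\le Cr$ and $|\nabla\log\lambda|\le Cr^{-2}$ there. Outside these rings $\lambda=1$. It follows that $(\log\lambda)^3$ is Lipschitz on $\R^2$, so $\lambda\in C^{1/3}$.

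Let $\chi_k$ be cutoffs supported in the disjoint discs $B_{2^{-k}/4}(z_k)$. Choose them equal to $1$ on the concentric discs of half the radius, with $|\nabla\chi_k|\le C2^k$. Define
\[
\tilde G(x,s)=s+\sum_k\chi_k(x)\big(G_k(s)-s\big),\qquad G(x,s)=\lambda(x)\,\tilde G(x,\lambda(x)s).
\]
Each $\tilde G(x,\cdot)$ is a convex combination of the identity and one $G_k$. So (G1) holds, and (G2) follows from \eqref{modk} and the concavity of $\omega$. The function $\tilde G$ is Lipschitz in $x$, uniformly in $s$. Comparing $G(x,s)$ with $G(y,\lambda(x)s/\lambda(y))$ gives (G3) with $\alpha=1/3$.

Finally $G(0,s)=s$, and $G(x,\sigma(x))=\xi(x)$ for $x\ne0$. By \eqref{stream}, $A(x,\nabla p)=(\partial_2\psi,-\partial_1\psi)$, which is divergence free in $\R^2$.
\end{proof}

\end{document}
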